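\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\srg}{\mathrm{srg}}
\newcommand{\ID}{\gamma^{\rm ID}}
\newcommand{\IDf}{\gamma^{\rm ID}_f}
\newcommand{\LD}{\gamma^{\rm LD}}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Strongly regular graphs with largest possible identifying codes and metric dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Babai, a primitive strongly regular graph with $n$ vertices and degree $k<n/2$ has metric dimension $O(\frac nk\ln n)$. The same bound holds for identifying codes, whose fractional relaxation has order $n/k$. We prove that the logarithm is needed at every polynomial scale. For each $\alpha\in[0,\frac12)$ we construct strongly regular graphs with fractional value of order $n^\alpha$ whose identifying code number and metric dimension have order $n^\alpha\ln n$. They are vertex-transitive when $\alpha<\frac14$. We also determine the best possible leading constant in Babai's bound when $\sqrt n\ln n\ll k\ll n^{3/4}$ and when $k=n^{1-o(1)}$.
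\end{abstract}

\section*{Introduction}

How many vertices of a graph must be marked so that every vertex can be recognised from its position relative to the marked ones? When the position is the list of distances, the answer is the metric dimension. When it is the set of marked vertices in the closed neighbourhood, one obtains the identifying codes of Karpovsky, Chakrabarty and Levitin~\cite{KCL}. In twin-free graphs of diameter $2$ the two parameters have the same order.

For strongly regular graphs the question goes back to Babai's work on isomorphism testing~\cite{B80,B81}, surveyed in~\cite{BC11}. He showed that in a primitive strongly regular graph with $n$ vertices and degree $k<n/2$, it is enough to mark $O(\frac nk\ln n)$ vertices at random. At least $\Omega(n/k)$ vertices are needed. Thus the problem is whether the regularity of these graphs always allows a much better choice than a random one.

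Gravier, Parreau, Rottey, Storme and Vandomme~\cite{GPRSV} studied this logarithm as the gap between integer and fractional identifying codes. They showed that the gap is bounded for several families of generalized quadrangles, as it is for products of two cliques and for the strongly regular Johnson and Kneser graphs. It is logarithmic for Paley graphs, but there the fractional value is bounded. They asked for graphs in which both the gap and the fractional value are unbounded. If strong regularity is not required, lexicographic products with Paley graphs are examples, by the formulas in~\cite[Section~3.3]{GPRSV}. For strongly regular graphs, counting the possible neighbourhoods in a code forces a gap of order $\ln n/\ln(en/k)$; see the recent paper of Beke~\cite{Beke}. This matches Babai's bound only when $k$ is linear in $n$. To our knowledge, no family of strongly regular graphs with $k\le n^{1-c}$, for a fixed $c>0$, was known to have unbounded gap.

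We prove that Babai's bound has the right order for every exponent. For each $\alpha\in[0,\frac12)$ there are strongly regular graphs with fractional value $\Theta(n^\alpha)$ and integer value $\Theta(n^\alpha\ln n)$, and for $\alpha<\frac14$ they are Cayley graphs. The fractional value of a primitive strongly regular graph is always $O(\sqrt n)$, so only the endpoint $\alpha=\frac12$ is left out.

We also identify the leading constant. Put
\[
F(n,k)=\frac{2\ln k}{\ln(1/\theta)},\qquad\text{where } p=\frac{k}{n-1}\ \text{ and }\ \theta=p^2+(1-p)^2 .
\]
This function is asymptotic to $\frac nk\ln k$ when $k=o(n)$. It also arises for the binomial random graph~\cite{BMP,FMMRS}. We show that every primitive strongly regular graph with $\sqrt n\ll k<n/2$ has an identifying code of size at most $(1+o(1))F(n,k)$. Our examples attain this bound, even for the metric dimension, when $\sqrt n\ln n\ll k\ll n^{3/4}$ and when $k=n^{1-o(1)}$. For $k\ge n^{3/4}\ln^3n$ they come within a factor $3+o(1)$ of it.

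The examples are Latin square graphs. The sparse ones come from the construction of orthogonal Latin squares by Bose, Shrikhande and Parker~\cite{BSP}, with every block labelled at random. The dense ones come from a random set of directions in an affine plane, a model used by Baker, Bonato, Brown and Sz\H{o}nyi~\cite{BBBS} to obtain existentially closed graphs. Cameron and Stark~\cite{CS} had randomised another construction of strongly regular graphs for the same purpose. That property concerns sets of at most logarithmic size, whereas here all sets of size about $n^\alpha\ln n$ must be controlled.

\bigskip\noindent\textbf{Outline.} Section~\ref{sec:pre} contains the definitions and the three inequalities we rely on. Section~\ref{sec:up} recalls the known bounds and proves the upper bound. In Section~\ref{sec:ls} we state the main result, Theorem~\ref{thm:main}, and prove it one range of degrees at a time.

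\section{Preliminaries}\label{sec:pre}

Graphs are finite and simple, and $N[x]$ is the closed neighbourhood of a vertex $x$. We write $f\ll g$ for $f=o(g)$. The {\em trace} of $x$ on a set $S$ of vertices is $N[x]\cap S$. The set $S$ is {\em dominating} if all traces are non-empty, and it {\em separates} two vertices if their traces differ. A dominating set is an {\em identifying code} if it separates all pairs of vertices, and is {\em locating-dominating} if it separates all pairs outside $S$. A set is {\em resolving} if no two vertices have the same distances to all of its elements. The minimum sizes of these four kinds of sets are denoted by $\gamma(G)$, $\ID(G)$, $\LD(G)$ and $\beta(G)$. The last one is the {\em metric dimension}. A graph has an identifying code exactly when it is {\em twin-free}, that is, when its closed neighbourhoods are distinct.

In a graph of diameter $2$, a resolving set leaves at most one vertex undominated. Hence every twin-free graph of diameter $2$ satisfies
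\begin{equation}\label{eq:chain}
\gamma(G)-1\le\beta(G)\le\LD(G)\le\ID(G).
\end{equation}

The fractional value $\IDf(G)$ is the least total weight of a non-negative weighting of the vertices that gives weight at least $1$ to every set $N[x]$ and to every symmetric difference $N[x]\Delta N[y]$ with $x\neq y$. Let $G$ be twin-free and $k$-regular on $n$ vertices, and let $d$ be the smallest size of such a symmetric difference. Summing the domination constraints, and using a constant weighting, we get
\begin{equation}\label{eq:frac}
\frac{n}{k+1}\le\IDf(G)\le\frac{n}{\min(k+1,d)}.
\end{equation}

An $\srg(n,k,\lambda,\mu)$ is a $k$-regular graph on $n$ vertices in which two distinct vertices have $\lambda$ common neighbours if they are adjacent and $\mu$ otherwise. Here $d=2k-2\max(\lambda+1,\mu-1)$. Such a graph is {\em primitive} if both it and its complement are connected. It is then twin-free and has diameter $2$.

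We always assume $k\le (n-1)/2$, that is, $p\le\frac12$. Then $(1-p)^2\le\theta\le1-p$ and $1-\theta=2p(1-p)\le\frac12$, so
\begin{equation}\label{eq:F}
\frac{(1-p)\ln k}{p}\le F(n,k)\le\frac{\ln k}{p(1-p)}.
\end{equation}

The lower bounds use the following results.

\begin{proposition}[Br\`egman~\cite{Br}]\label{prop:bregman}
The permanent of a square $0/1$ matrix with positive row sums $c_1,\dots,c_u$ is at most $\prod_i(c_i!)^{1/c_i}$.
\end{proposition}

\begin{proposition}[Finner~\cite{Fi}]\label{prop:finner}
Let $f_1,\dots,f_r$ be non-negative functions of finitely many independent random variables, and suppose that each variable is an argument of at most $s$ of them. Then $\E\prod_if_i\le\prod_i(\E f_i^s)^{1/s}$.
\end{proposition}

\begin{proposition}[Suen's inequality, in the form given by Janson~\cite{Ja}]\label{prop:suen}
Consider finitely many events $E_i$, each determined by a subset of a family of independent random variables. Write $i\sim j$ if $i\ne j$ and the two subsets intersect. Put
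\[
\omega=\sum_i\PP(E_i),\qquad \Delta=\sum_{\{i,j\}:\,i\sim j}\PP(E_i\cap E_j),\qquad \delta=\max_i\sum_{j\sim i}\PP(E_j).
\]
The probability that no $E_i$ occurs is at most $\exp\left(-\min\left(\frac{\omega^2}{8\Delta},\frac{\omega}{6\delta},\frac\omega2\right)\right)$.
\end{proposition}

\section{General bounds for strongly regular graphs}\label{sec:up}

\subsection{Known results}

Babai's argument~\cite{B80} gives $\beta(G)\le\lceil n\ln n/(k-\max(\lambda,\mu-1))\rceil$, and Beke~\cite{Beke} replaced $\ln n$ by $\ln(n/\sqrt2)$. In the other direction, the counting argument gives the following bound.

\begin{proposition}[Beke~\cite{Beke}]
A graph $G$ of diameter $2$ with $n\ge10$ vertices and maximum degree $k\ge3$ satisfies $\beta(G)\ge\frac{n}{2k}\left\lfloor\frac{\ln n}{\ln(en/k)}\right\rfloor$.
\end{proposition}

For the Paley graph on $n$ vertices, Fijav\v{z} and Mohar~\cite{FM} placed the metric dimension between $\log_2n$ and $2\log_2n$.

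\subsection{The upper bound}

We refine Babai's random choice with the standard alteration method. The effect is to replace $\ln n$ by $\ln k$.

\begin{theorem}\label{thm:upper}
Let $G$ be a primitive $\srg(n,k,\lambda,\mu)$ with $k\le(n-1)/2$. As $k/\sqrt n\to\infty$,
\[
\ID(G)\le(1+o(1))F(n,k).
\]
\end{theorem}

\begin{proof}
The two eigenvalues $\xi_1,\xi_2\neq k$ of $G$ satisfy $\lambda-\mu=\xi_1+\xi_2$ and $\mu n=(k-\xi_1)(k-\xi_2)$, and their multiplicities satisfy the absolute bound $n\le f_i(f_i+3)/2$; see~\cite[Chapter~1]{BVM}. So $f_i\ge\sqrt{n/2}$. The squares of the eigenvalues sum to $nk$, whence $\xi_i^2\le k\sqrt{2n}=o(k^2)$. Therefore $\lambda$ and $\mu$ are both $(p+o(1))k$. It follows that $d/n=(1+o(1))(1-\theta)$ and $\ln(1-d/n)=(1+o(1))\ln\theta$.

Fix $\eps>0$, and let $S$ consist of $t=\lceil(1+\eps)F(n,k)\rceil$ vertices chosen uniformly and independently. Let $X$ be the number of undominated vertices and $Y$ the number of pairs of vertices with the same non-empty trace. Then $\E X\le n(1-p)^t\le n\theta^{t/2}\le n/k$, and eventually
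\[
\E Y\le\sum_{\{x,y\}}t\,\frac{|N[x]\cap N[y]|}{n}\Big(1-\frac dn\Big)^{t-1}
=t\binom{k+1}{2}\Big(1-\frac dn\Big)^{t-1}\le tk^{-\eps}.
\]
The $n+1$ sets $\emptyset$ and $N[x]$ are distinct, and they have at least $n+1-X-Y$ different intersections with $S$. As long as two of these intersections coincide, adding a suitable vertex to $S$ increases their number. Hence $\ID(G)\le t+n/k+tk^{-\eps}$, which is $(1+\eps+o(1))F(n,k)$ by~\eqref{eq:F}.
\end{proof}

\section{Latin square graphs}\label{sec:ls}

\subsection{General remarks and main result}

A {\em net} of order $q$ with $m$ parallel classes is a set of $q^2$ points with $m$ partitions into $q$ lines of size $q$, such that two lines from different partitions share exactly one point. Its collinearity graph is a {\em Latin square graph} $L_m(q)$. For $2\le m\le(q+1)/2$ this is a primitive
\[
\srg\big(q^2,\ m(q-1),\ q-2+(m-1)(m-2),\ m(m-1)\big).
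\]
From now on $n=q^2$ and $k=m(q-1)$, so that $p=m/(q+1)$. One computes $d=2(m-1)(q-m+1)\ge(k+1)/2$. By~\eqref{eq:frac}, every $L_m(q)$ therefore has $\IDf=\Theta(q/m)$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a constant $C\geq 2$ such that the following holds for all sufficiently large prime powers $q$.
\begin{enumerate}
\item[(i)] If $q$ is a fourth power and $C\ln q\le m\le\sqrt q/C$, then some $L_m(q)$ has metric dimension at least $(1-\eps)F(n,k)$.
\item[(ii)] If $\sqrt q\ln^3q\le m\le(q+1)/2$, then some $L_m(q)$ is a Cayley graph with metric dimension at least $(\frac13-\eps)F(n,k)$.
\item[(iii)] If $q^{1-1/C}\le m\le(q+1)/2$, then some $L_m(q)$ is a Cayley graph with metric dimension at least $(1-\eps)F(n,k)$.
\end{enumerate}
The same lower bounds hold for $\LD$ and $\ID$.
\end{theorem}

The proof occupies Sections~\ref{sec:sparse} to~\ref{sec:dense}. Table~\ref{tab} compares the bounds.

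\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
Range & Lower bound & Upper bound & Construction\\\hline
$3\le m=O(\ln q)$ & $\Omega(\sqrt n)$ & $5\sqrt n$ & random blocks\\
$\ln q\ll m\ll\sqrt q$ & $(1-o(1))F$ & $(1+o(1))F$ & random blocks\\
$m\ge\sqrt q\ln^3q$ & $(\frac13-o(1))F$ & $(1+o(1))F$ & Cayley graph\\
$m=q^{1-o(1)}$ & $(1-o(1))F$ & $(1+o(1))F$ & Cayley graph\\\hline
\end{tabular}
\caption{The largest value of $\beta$, $\LD$ or $\ID$ among the graphs $L_m(q)$, for $m\le(q+1)/2$ and $F=F(n,k)$. The prime power $q$ is a fourth power in the first two rows. The upper bounds in the last three rows hold for all primitive strongly regular graphs with the same $n$ and $k$.}\label{tab}
\end{table}

\begin{corollary}
For every $\alpha\in[0,\frac12)$ there is an infinite family of primitive strongly regular graphs with $k=\Theta(n^{1-\alpha})$ and $\IDf=\Theta(n^\alpha)$, for which $\beta$, $\LD$ and $\ID$ are all $\Theta(n^\alpha\ln n)$. If $\alpha<\frac14$, the graphs can be chosen vertex-transitive.
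\end{corollary}

\begin{proof}
Take $\eps=\frac14$, let $q$ be a large power of $16$, and put $m=\lfloor q^{1-2\alpha}/C\rfloor$. Apply part~(i) if $\alpha\ge\frac14$ and part~(ii) otherwise. Conclude with Theorem~\ref{thm:upper}, \eqref{eq:chain} and~\eqref{eq:F}.
\end{proof}

For odd $q$ and $m=(q+1)/2$, part~(iii) gives Cayley graphs with the parameters of a Paley graph and with metric dimension $(2+o(1))\log_2n$.

The condition $m\ge C\ln q$ in part~(i) cannot be dropped, because a few lines already identify the graph. Codes made of lines were used in~\cite{GPRSV} for generalized quadrangles.

\begin{proposition}\label{prop:five}
If $3\le m\le q^{1/10}$, then every $L_m(q)$ satisfies $\ID\le5q$.
\end{proposition}

\begin{proof}
Every line meets every closed neighbourhood in at least $m-1\ge2$ points. So every line is dominating, and a line that does not separate $x$ and $y$ contains two points of $N[x]\cap N[y]$. This set consists of the line through $x$ and $y$, if there is one, and at most $m(m-1)$ other points. Hence at most $m^3$ of the $mq$ lines fail to separate $x$ and $y$. Five independent random lines leave on average at most $\frac12q^4(m^2/q)^5<1$ pairs unseparated.
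\end{proof}

\subsection{Nets with randomly labelled blocks}\label{sec:sparse}

\begin{proposition}\label{prop:sparse}
For every $\eps\in(0,\frac12)$ there is a constant $C$ with the following property. If $q$ is a sufficiently large fourth power of a prime power and $C\ln q\le m\le\sqrt q/C$, then some $L_m(q)$ satisfies
\[
\gamma\ge(1-\eps)\frac qm\ln(qm).
\]
\end{proposition}

We first describe the nets and prove two lemmas.

Let $X$ be an affine space with $q$ points over a field $\F_u$. We call its lines {\em blocks}. Let $T=\{t_1,\dots,t_m\}$ be an $m$-subset of $\F_u$, and choose a bijection $\sigma_B:\F_u\to B$ for every block $B$. The points of the net are the following words of $X^m$:
\begin{itemize}
\item the word $(x,\dots,x)$, with {\em label} $x$, for each $x\in X$;
\item the word $\big(\sigma_B(a+bt_1),\dots,\sigma_B(a+bt_m)\big)$, with {\em label} $(B,a,b)$, for each block $B$ and all $a,b\in\F_u$ with $b\ne0$.
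\end{itemize}
For $i\ne j$ and $x,y\in X$, exactly one word has $x$ in position $i$ and $y$ in position $j$. If $x=y$ it is the constant word. Otherwise $B$ is the block through $x$ and $y$, and $(a,b)$ is determined by two linear equations. The words therefore form a net, whose lines are obtained by fixing one entry. Two words are adjacent when they agree in some position.

The graph is strongly regular whatever the bijections $\sigma_B$ are, so we may choose them independently at random. Each block then gives a separate chance of containing an undominated word. The first lemma lets us keep the words of one block weakly correlated.

\begin{lemma}\label{lem:T}
For every $\eta>0$ there is $C$ such that, if $C\ln u\le m\le u/C$, then some $m$-subset $T$ of $\F_u$ satisfies $|(a+bT)\cap(a'+b'T)|\le\eta m$ whenever $(a,b)\ne(a',b')$ and $bb'\ne0$.
\end{lemma}

\begin{proof}
It suffices to have $|T\cap g(T)|\le\eta m$ for every affine permutation $g\ne\mathrm{id}$ of $\F_u$. Such a map has at most one fixed point. Colour the other points with three colours so that $x$ and $g(x)$ always receive different colours. As $x$ runs through one colour class, the pairs $\{x,g(x)\}$ are disjoint. We may assume $\eta m\ge4$. If $|T\cap g(T)|>\eta m$, then $T$ contains $j=\lceil\eta m/4\rceil$ pairs coming from one class. For a uniformly random $T$ and large $C$, this has probability at most
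\[
3\binom uj\Big(\frac mu\Big)^{2j}\le3\Big(\frac{4e}{\eta C}\Big)^j\le 3e^{-j}<u^{-2}.
\]
There are fewer than $u^2$ maps $g$.
\end{proof}

\begin{lemma}\label{lem:perm}
Let $0<\eta<1$ and let $u$ be sufficiently large. Let $\sigma$ be a uniformly random bijection from $\F_u$ to a set $B$, and let $J\subseteq\F_u$ with $|J|\le\eta u/4$. For $x\in J$, let $A_x\subseteq B$ have size $a_xu$ with $a_x\le\eta/4$, and put $\Sigma=\sum_{x\in J}a_x$. Then
\[
e^{-(1+\eta)\Sigma}\le\PP\big(\sigma(x)\notin A_x\text{ for all }x\in J\big)\le e^{-(1-\eta)\Sigma}.
\]
\end{lemma}

\begin{proof}
Reveal the values of $\sigma$ on $J$ one at a time. Whatever the previous values are, $\sigma(x)$ avoids $A_x$ with probability at least
\[
1-\frac{a_x}{1-\eta/4}\ge\exp\Big(-\frac{a_x}{1-\eta/4-a_x}\Big)\ge e^{-(1+\eta)a_x}.
\]
This proves the lower bound.

Put $h(c)=\ln(c!)/c$. By Proposition~\ref{prop:bregman}, the probability is at most the product over $x\in J$ of $\exp\big(h(u-a_xu)-h(u)\big)$. Since $\ln c!\le(c+1)\ln(c+1)-c$, for $u/2\le c<u$ we have
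\[
h(c+1)-h(c)=\frac{c\ln(c+1)-\ln c!}{c(c+1)}\ge\frac{c-\ln(c+1)}{c(c+1)}\ge\frac{1-\eta}{u}.
\]
So $h(u)-h(u-a_xu)\ge(1-\eta)a_x$, and the upper bound follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Put $\eta=\eps/200$. Take $C$ large in terms of $\eta$, and $q$ large in terms of both. Let $u=q^{1/2}$ if $m\ge q^{1/8}$, and $u=q^{1/4}$ otherwise. In both cases
\begin{equation}\label{eq:u}
C\ln u\le m\le u/C\qquad\text{and}\qquad qm/u^2\ge q^{1/8}.
\end{equation}
Take $T$ from Lemma~\ref{lem:T}, and choose the $\sigma_B$ uniformly and independently. Put
\[
s=\Big\lfloor(1-\eps)\frac qm\ln(qm)\Big\rfloor,\qquad\delta=\frac sq,\qquad\ell=m\delta .
\]
Then $\ell\to\infty$, $\ell\le(1-\eps)\ln(qm)\le\frac32\ln q$ and $\delta\le3/(2C)$.

The set of labels does not depend on the bijections. Fix $s$ labels and let $S$ be the corresponding random set of words. We bound the probability that $S$ is dominating. Reveal $\sigma_B$ for the at most $s$ blocks occurring in these labels, and condition on the outcome, which determines $S$. For each $i$, choose a set $A_i\subseteq X$ of size exactly $s$ containing the $i$-th entries of all words of $S$. Any word $w$ with $w_i\notin A_i$ for all $i$ is undominated.

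For a block $B$, put $a_i=|A_i\cap B|/u$. Two points of $X$ lie in exactly one block. So for a uniformly random block, $|A_i\cap B|$ has mean $u\delta$ and second factorial moment $u(u-1)\frac{s(s-1)}{q(q-1)}\le u^2\delta^2$. Thus $a_i$ has mean $\delta$ and variance at most $\delta/u$. By Markov's inequality, at least half of the blocks satisfy
\begin{equation}\label{eq:good}
\sum_{i=1}^m(a_i-\delta)^2\le\frac{2\ell}{u}.
\end{equation}
Call a block {\em good} if it satisfies~\eqref{eq:good} and its bijection has not been revealed. There are $\frac{q(q-1)}{u(u-1)}\ge q^2/u^2\ge q$ blocks and $s\le q/4$, so at least $q^2/(4u^2)$ blocks are good.

Fix a good block $B$. By~\eqref{eq:good} and the Cauchy--Schwarz inequality,
\[
\max_ia_i\le\delta+\sqrt{2\ell/u}\le\eta/4\qquad\text{and}\qquad\sum_i|a_i-\delta|\le\sqrt{2\ell m/u}\le\eta\ell .
\]
Let $E_{a,b}$ be the event that $\sigma_B(a+bt_i)\notin A_i$ for all $i$. Lemma~\ref{lem:perm}, with $\Sigma\le(1+\eta)\ell$, gives
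\[
\PP(E_{a,b})\ge e^{-(1+3\eta)\ell}.
\]
For $(a,b)\ne(a',b')$, keep all the conditions of $E_{a,b}$, and those conditions of $E_{a',b'}$ that concern elements outside $a+bT$. By the choice of $T$ there are at least $(1-\eta)m$ of the latter. Lemma~\ref{lem:perm} applies with $|J|\le2m$ and $\Sigma\ge(2-3\eta)\ell$, so
\[
\PP(E_{a,b}\cap E_{a',b'})\le e^{-(2-5\eta)\ell}.
\]
Select $r=\min\big(u(u-1),\lfloor e^{(1-8\eta)\ell}\rfloor\big)$ of these events. By Bonferroni's inequality, at least one of them occurs with probability at least
\[
re^{-(1+3\eta)\ell}-\frac{r^2}2e^{-(2-5\eta)\ell}\ge\frac r2e^{-(1+3\eta)\ell}
\ge\frac14\min\big(u^2e^{-(1+3\eta)\ell},\,e^{-11\eta\ell}\big).
\]

The bijections of the good blocks are independent. Hence $S$ is dominating with probability at most $e^{-K/16}$, where
\[
K=\min\Big(q^2e^{-(1+3\eta)\ell},\ \frac{q^2}{u^2}e^{-11\eta\ell}\Big).
\]
As $(1+3\eta)(1-\eps)\le1-\eps/2$, the first term is at least $\frac qm q^{\eps/2}$. As $e^{11\eta\ell}\le q^{1/24}$, the second is at least $\frac qmq^{1/12}$ by~\eqref{eq:u}. The number of sets of $s$ labels is at most $q^{2s}\le\exp(3\frac qm\ln^2q)$. So with probability tending to $1$, no set of $s$ words is dominating.
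\end{proof}

Deleting parallel classes cannot decrease the domination number. The case $m=\lceil C\ln q\rceil$, with $C$ as large as needed, therefore gives the lower bound in the first row of Table~\ref{tab}.

\subsection{Domination in Cayley graphs of random directions}\label{sec:mid}

Let $M$ be a subset of the $q+1$ directions of the affine plane $\F_q^2$. Let $G_M$ be the graph on $\F_q^2$ in which two points are adjacent when the direction of their line belongs to $M$. It is a Cayley graph of $(\F_q^2,+)$, and it is an $L_m(q)$ if $|M|=m$.

\begin{proposition}\label{prop:mid}
Fix $\eps\in(0,\frac12)$, let $q\to\infty$, and suppose $\sqrt q\ln^3q\le m\le(q+1)/2$. A proportion $1-o(1)$ of the sets $M$ of $m$ directions satisfy
\[
\gamma(G_M)\ge(1-\eps)\frac{\ln(m^3/q)}{\ln(1/(1-p))}.
\]
\end{proposition}

We begin with some notation and a lemma. A {\em $p$-random} set contains each element independently with probability $p$. For $p=m/(q+1)$, the most likely size of a $p$-random set of directions is $m$. Conditioning on this size gives the uniform distribution on $m$-sets and multiplies probabilities by at most $q+2$. There are at most $q^{2s}$ sets of $s$ points. So to show that almost no $G_M$ has a dominating set of size $s\ge1$, it is enough to prove that for $p$-random $M$ each fixed $s$-set is dominating with probability at most $q^{-4s}$. The same reduction applies to any other property of $s$-sets.

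Given a set $S$ and a point $x\notin S$, let $\Lambda(x)$ be the set of directions of the lines joining $x$ to the points of $S$. Then $x$ is dominated exactly when $M$ meets $\Lambda(x)$.

\begin{lemma}\label{lem:hit}
Let $\mathcal H$ be a family of sets of size at most $s$, and let $\tau$ be an integer such that no set of fewer than $\tau$ elements meets all members of $\mathcal H$. Then a $p$-random set meets all of them with probability at most $\exp(-\tau(1-p)^s)$.
\end{lemma}

\begin{proof}
We examine the random set in $\tau$ rounds. At the start of round $j$, exactly $j-1$ elements are known to belong to it. Choose a member of $\mathcal H$ avoiding them. Test its untested elements one at a time, and end the round as soon as one is found in the random set. With conditional probability at least $(1-p)^s$ none is found, in which case this member is missed and we stop. All $\tau$ rounds find an element with probability at most $(1-(1-p)^s)^\tau$.
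\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mid}]
Let $s$ be the integer part of the claimed bound. Put $R=q/s$ and $\rho=(1-p)^s$. Then $s=\Theta(\frac qm\ln q)$, $R=\Theta(m/\ln q)$ and $\rho\ge(q/m^3)^{1-\eps}\ge q^{1+\eps/2}/m^3$. Since $m^2\ge q\ln^6q$, it follows that
\begin{equation}\label{eq:room}
s\ln q\ll\min\Big(\frac{R^2}{m},\ R,\ \frac{\rho R^2}{\ln q}\Big).
\end{equation}
Put $\rho_1=\max(\rho,5\ln q/R)<1$, and define $p_1,p_2$ by $(1-p_1)^s=\rho_1$ and $(1-p_2)^s=\rho/\rho_1$. A $p$-random set $M$ is the union of a $p_1$-random set $M_1$ and an independent $p_2$-random set $M_2$.

Fix a set $S$ of $s$ points. Let $\tau$ be the least number of directions that must be added to $M_1$ to make $S$ dominating. We first show that $\E\tau\ge R/6$. Give each point $x\notin S$ the weight
\[
Z_x=(1-p_1)^{s-|\Lambda(x)|}\cdot\mathbf 1\big[\Lambda(x)\cap M_1=\emptyset\big],
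\]
which has mean $\rho_1$. Consider a line $L$, and define $Z'_x$ in the same way, except that the indicator ignores the direction of $L$. Then $Z_x\le Z'_x\le1$ and $\E Z'_x\le2\rho_1$. Any other direction belongs to $\Lambda(x)$ for at most $s$ points $x$ of $L$. We can therefore bound the upper tail as for read-$s$ families (compare~\cite{GLSS}). Proposition~\ref{prop:finner} and the inequality $e^z\le1+2z$ on $[0,1]$ give
\[
\E\exp\Big(\frac1s\sum_{x\in L\setminus S}Z'_x\Big)\le\prod_{x\in L\setminus S}\big(\E e^{Z'_x}\big)^{1/s}\le e^{4\rho_1R}.
\]
Thus $L$ has weight more than $5\rho_1q$ with probability at most $e^{-\rho_1R}\le q^{-5}$. Outside an event of probability at most $2q^{-3}$, all lines have weight at most $5\rho_1q$. An added direction only dominates points on at most $s$ lines, so in that case $\tau\ge\sum_xZ_x/(5s\rho_1q)$. Since $\sum_xZ_x\le q^2$ always holds,
\[
\E\tau\ge\frac{\rho_1(q^2-s)-2/q}{5s\rho_1q}\ge\frac R6 .
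\]

Next, adding a direction to $M_1$ or removing one changes $\tau$ by at most $1$. Reveal the $q+1$ directions in turn. Each increment of the resulting martingale for $\tau$ has the form $c(\chi-p_1)$, where $c\in[-1,1]$ depends on the past and $\chi$ is a Bernoulli variable of mean $p_1$. As $e^y\le1+y+y^2$ for $|y|\le1$, we obtain $\E e^{-z(\tau-\E\tau)}\le e^{z^2m}$ for $0\le z\le1$. Taking $z=R/(24m)$ gives
\[
\PP(\tau\le R/12)\le\exp\Big(-\frac{R^2}{576m}\Big).
\]

Finally, condition on a set $M_1$ with $\tau>R/12$. Apply Lemma~\ref{lem:hit} to $M_2$ and the sets $\Lambda(x)$ missed by $M_1$. The probability that $S$ dominates $G_M$ is then at most
\[
\exp\Big(-\frac R{12}\cdot\frac\rho{\rho_1}\Big)=\exp\Big(-\min\Big(\frac R{12},\frac{\rho R^2}{60\ln q}\Big)\Big).
\]
By~\eqref{eq:room}, the last two bounds add up to at most $q^{-4s}$ for large $q$.
\end{proof}

\subsection{Resolving sets in dense Cayley graphs}\label{sec:dense}

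When $p$ is bounded away from $0$, domination alone does not give the right constant. We look instead for two vertices with the same trace.

\begin{proposition}\label{prop:dense}
Fix $\eps\in(0,\frac12)$, let $q\to\infty$, and suppose $q^{1-\eps/10}\le m\le(q+1)/2$. A proportion $1-o(1)$ of the sets $M$ of $m$ directions satisfy
\[
\beta(G_M)\ge(1-\eps)\frac{2\ln n}{\ln(1/\theta)}.
\]
\end{proposition}

\begin{proof}
Let $s$ be the integer part of the claimed bound. Then $s=O(q^{\eps/10}\ln q)$ and $\nu:=q^4\theta^s\ge q^{4\eps}$. Let $M$ be $p$-random and fix a set $S$ of $s$ points. In a graph of diameter $2$, two vertices outside $S$ with the same trace are not resolved by $S$. By the reduction in Section~\ref{sec:mid}, it suffices to find two such vertices with probability at least $1-q^{-4s}$.

Call $x\notin S$ {\em generic} if $|\Lambda(x)|=s$. Call an ordered pair $(x,y)$ {\em admissible} if both points are generic and $\Lambda(x)\cap\Lambda(y)=\emptyset$. At most $s^2q$ points are not generic, and for given $x$ the set $\Lambda(y)$ meets $\Lambda(x)$ for at most $s^2q$ points $y$. So there are $(1-o(1))q^4$ admissible pairs.

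For such a pair, let $E_{xy}$ be the event that $x$ and $y$ have the same trace. It consists of $s$ conditions on disjoint pairs of directions: for each $a\in S$, the directions of $xa$ and $ya$ are both in $M$ or both outside $M$. Hence $\PP(E_{xy})=\theta^s$. In the notation of Proposition~\ref{prop:suen}, we have $\nu/2\le\omega\le\nu$.

Fix an admissible pair $(x,y)$ and put $\Gamma=\Lambda(x)\cup\Lambda(y)$. At most $2s^2$ lines meet $S$ and have their direction in $\Gamma$. For generic $z$, the number of these lines through $z$ is $j(z)=|\Lambda(z)\cap\Gamma|$. So at most $2s^2q$ generic points have $j(z)\ge1$, and at most $2s^4$ have $j(z)\ge2$. In particular, at most $4s^2q^3$ pairs satisfy $(x',y')\sim(x,y)$, and $\delta\le4s^2\nu/q$.

Condition on $M\cap\Gamma$. The $s$ conditions defining $E_{x'y'}$ remain independent. A condition has probability $\theta$ if both of its directions lie outside $\Gamma$. It has probability at most $1-p\le\sqrt\theta$ if at least one of them does. Since $\theta\ge\frac12$, the conditional probability of $E_{x'y'}$ is at most $4\theta^s$ if $j(x')$ and $j(y')$ are both at most $1$, and at most $2\theta^{s/2}$ if one of them is. Therefore
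\[
\sum_{(x',y')\sim(x,y)}\PP(E_{x'y'}\mid E_{xy})\le16s^2q^3\theta^s+8s^4q^2\theta^{s/2}+4s^8\le28s^8\nu q^{-2\eps},
\]
and $\Delta\le28s^8\nu^2q^{-2\eps}$. By Proposition~\ref{prop:suen}, the probability that no event $E_{xy}$ occurs is at most $\exp(-\Omega(q^{2\eps}/s^8))$. This is less than $q^{-4s}$ for large $q$, because $s^9\ln q\ll q^{2\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\eps<\frac13$. Apply Propositions~\ref{prop:sparse}, \ref{prop:mid} and~\ref{prop:dense} with $\eps/2$, and enlarge $C$ so that $C\ge20/\eps$. Part~(iii) follows from Proposition~\ref{prop:dense}, since $k<n$. It implies part~(ii) for $m\ge q^{1-1/C}$.

In all remaining cases $p\to0$, so $F(n,k)=(1+o(1))\frac qm\ln(qm)$ by~\eqref{eq:F}. Part~(i) now follows from Proposition~\ref{prop:sparse} and~\eqref{eq:chain}. For $m\ge\sqrt q$ we have $\ln(m^3/q)\ge\frac13\ln(qm)$, so the rest of part~(ii) follows from Proposition~\ref{prop:mid} and~\eqref{eq:chain}. The last assertion is also a consequence of~\eqref{eq:chain}.
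\end{proof}

\begin{remark}
The parameters of a strongly regular graph do not determine the order of $\ID$ or of $\beta$. Let $q=u^4$, and let $M$ consist of the $m=u+1$ directions defined over $\F_u$. Choose a random line $L$ of the net, and a random affine $\F_u$-hyperplane $H$ of $L$. For $x\notin L$, the set $N[x]\cap L$ is an affine $\F_u$-line. By the count in the proof of Proposition~\ref{prop:five}, two given points lie outside $L$ and yield different $\F_u$-lines with probability $1-O(u^{-2})$. So $H$ dominates and separates them with probability $1-O(1/u)$. There are fewer than $u^{16}$ pairs, so $17$ independent choices give $\ID(G_M)\le17u^3$ for large $u$. By Theorem~\ref{thm:main}(i), another $L_{u+1}(u^4)$ has metric dimension $(5+o(1))u^3\ln u$.
\end{remark}

\section*{Conclusion and Perspectives}

The agreement between integer and fractional identifying codes found in~\cite{GPRSV} does not follow from strong regularity, even together with vertex-transitivity. The full logarithmic gap occurs for fractional values of every order $n^\alpha$ with $\alpha<\frac12$. In two wide ranges of degrees, there are strongly regular graphs in which a random set with a few corrections is an asymptotically optimal code.

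Several cases remain open. We do not know the best constant for $k=n^{1-\alpha}$ with $0<\alpha<\frac14$, and Theorem~\ref{thm:main} does not cover $\sqrt q/C<m<\sqrt q\ln^3q$. We have no vertex-transitive examples for $\alpha\ge\frac14$, and all our constructions are probabilistic. Finally, we do not know whether every primitive strongly regular graph has metric dimension $O(\sqrt n)$. By Theorem~\ref{thm:upper} and Proposition~\ref{prop:five}, a family of counterexamples with $k<n/2$ would have $k\ll\sqrt n\ln n$ and could not consist of Latin square graphs with $m\geq3$.

\begin{thebibliography}{99}
\bibitem{B80} L.~Babai. On the complexity of canonical labeling of strongly regular graphs. {\em SIAM J. Comput.} 9 (1980), 212--216.
\bibitem{B81} L.~Babai. On the order of uniprimitive permutation groups. {\em Ann. of Math.} 113 (1981), 553--568.
\bibitem{BC11} R.~F. Bailey and P.~J. Cameron. Base size, metric dimension and other invariants of groups and graphs. {\em Bull. Lond. Math. Soc.} 43 (2011), 209--242.
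\bibitem{BBBS} C.~A. Baker, A.~Bonato, J.~M.~N. Brown and T.~Sz\H{o}nyi. Graphs with the $n$-e.c. adjacency property constructed from affine planes. {\em Discrete Math.} 308 (2008), 901--912.
\bibitem{Beke} \'A.~Beke. General bounds for metric dimension of diameter-two graphs with applications. arXiv:2611.29819, 2026.
\bibitem{BMP} B.~Bollob\'as, D.~Mitsche and P.~Pra{\l}at. Metric dimension for random graphs. {\em Electron. J. Combin.} 20(4) (2013), P1.
\bibitem{BSP} R.~C. Bose, S.~S. Shrikhande and E.~T. Parker. Further results on the construction of mutually orthogonal Latin squares and the falsity of Euler's conjecture. {\em Canad. J. Math.} 12 (1960), 189--203.
\bibitem{Br} L.~M. Br\`egman. Some properties of nonnegative matrices and their permanents. {\em Soviet Math. Dokl.} 14 (1973), 945--949.
\bibitem{BVM} A.~E. Brouwer and H.~Van Maldeghem. {\em Strongly Regular Graphs}. Cambridge University Press, 2022.
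\bibitem{CS} P.~J. Cameron and D.~Stark. A prolific construction of strongly regular graphs with the $n$-e.c. property. {\em Electron. J. Combin.} 9 (2002), R31.
\bibitem{FM} G.~Fijav\v{z} and B.~Mohar. Rigidity and separation indices of Paley graphs. {\em Discrete Math.} 289 (2004), 157--161.
\bibitem{Fi} H.~Finner. A generalization of H\"older's inequality and some probability inequalities. {\em Ann. Probab.} 20 (1992), 1893--1901.
\bibitem{FMMRS} A.~Frieze, R.~Martin, J.~Moncel, M.~Ruszink\'o and C.~Smyth. Codes identifying sets of vertices in random networks. {\em Discrete Math.} 307 (2007), 1094--1107.
\bibitem{GLSS} D.~Gavinsky, S.~Lovett, M.~Saks and S.~Srinivasan. A tail bound for read-$k$ families of functions. {\em Random Structures Algorithms} 47 (2015), 99--108.
\bibitem{GPRSV} S.~Gravier, A.~Parreau, S.~Rottey, L.~Storme and \'E.~Vandomme. Identifying codes in vertex-transitive graphs and strongly regular graphs. {\em Electron. J. Combin.} 22(4) (2015), P4.6.
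\bibitem{Ja} S.~Janson. New versions of Suen's correlation inequality. {\em Random Structures Algorithms} 13 (1998), 467--483.
\bibitem{KCL} M.~G. Karpovsky, K.~Chakrabarty and L.~B. Levitin. On a new class of codes for identifying vertices in graphs. {\em IEEE Trans. Inform. Theory} 44 (1998), 599--611.
\end{thebibliography}

\end{document}
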